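# A short proof that lattices of torsion classes are completely congruence uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demonet, Iyama, Reading, Reiten and Thomas proved that the lattice of torsion classes of a finite-dimensional algebra is completely congruence uniform, and that its forcing equivalence classes correspond to bricks. We give a short proof that assumes only the basic facts on torsion pairs and works in every abelian length category. The same lemmas show that their description of the forcing order by semibricks, proved for τ-tilting finite algebras, holds without that hypothesis.

## 1. Introduction

### Definitions

Let $\mathcal A$ be an essentially small abelian category in which every object $X$ has finite length $\ell(X)$. The main example is $\operatorname{mod}A$ for a finite-dimensional algebra $A$. A *brick* is an object whose endomorphism ring is a division ring. We identify isomorphic bricks.

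A *torsion class* is a class of objects that contains $0$ and is closed under quotients and extensions. The torsion classes form a complete lattice $\operatorname{tors}\mathcal A$. For a class of objects $\mathcal C$, write $\langle\mathcal C\rangle$ for the smallest torsion class containing it, and put
$$\mathcal C^\perp=\{X:\operatorname{Hom}(\mathcal C,X)=0\},\qquad {}^\perp\mathcal C=\{X:\operatorname{Hom}(X,\mathcal C)=0\}.$$

For a complete lattice $L$ we use the terminology of [DIRRT], in particular its Definitions 2.5 and 2.26.

- An *arrow* $x\to y$ is a cover relation $x>y$. A congruence *contracts* it if $x\equiv y$.
- An arrow $q$ *forces* $q'$ if every lattice congruence, complete or not, that contracts $q$ also contracts $q'$. Arrows that force each other are *forcing equivalent*. An *ideal* is a set containing everything forced by any of its members.
- A congruence is *complete* if it respects arbitrary meets and joins. It is *arrow-determined* if, for all $y\le x$, we have $x\equiv y$ exactly when all arrows in $[y,x]$ are contracted. The complete arrow-determined congruences form a poset $\operatorname{Con}^{\rm ca}L$.
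- An element $j$ is *completely join-irreducible* if there is a largest element $j_*$ strictly below it. We apply the terms above to $j$ through the arrow $j\to j_*$. Dually, a *completely meet-irreducible* element $m$ has an arrow $m^*\to m$.
- $L$ is *completely congruence uniform* if the following condition and its dual hold. Forcing is a partial order on the completely join-irreducible elements, and sending a congruence to the set of those it contracts is a bijection from $\operatorname{Con}^{\rm ca}L$ to the ideals of this order.

### Results

For $\mathcal A=\operatorname{mod}A$, the following is the main theorem of [DIRRT] (Theorem 1.5, restated as Theorem 3.11), together with the brick labelling on which it rests.

**Theorem A.**

1. *For each arrow $T\to U$ of $\operatorname{tors}\mathcal A$, the class $T\cap U^\perp$ contains exactly one brick, called the label of the arrow. The maps $S\mapsto\langle S\rangle$ and $S\mapsto{}^\perp S$ are bijections from the bricks to the completely join-irreducible and the completely meet-irreducible elements, respectively. The arrows attached to $\langle S\rangle$ and ${}^\perp S$ have label $S$.*
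2. *Two arrows are forcing equivalent if and only if they have the same label. Thus forcing is a partial order on bricks.*
3. *The lattice $\operatorname{tors}\mathcal A$ is completely congruence uniform, and $\operatorname{Con}^{\rm ca}(\operatorname{tors}\mathcal A)$ is isomorphic to the lattice of ideals of bricks.*

A *semibrick* is a set of bricks with no nonzero morphisms between distinct members. Write $\operatorname{Filt}\mathcal S$ for the class of objects having a finite filtration with factors in $\mathcal S$.

**Theorem B.** *The relation "$S$ forces $X$" on bricks is the reflexive transitive closure of each of the following relations.*

- **(R1)** *There is an exact sequence $0\to K\to X\to Q\to0$ with $K\in{}^\perp S$, or an exact sequence $0\to Q\to X\to K\to 0$ with $K\in S^\perp$, where in either case $0\ne Q\in\operatorname{Filt}S$.*
- **(R2)** *$X\in\operatorname{Filt}\mathcal S\setminus\operatorname{Filt}(\mathcal S\setminus\{S\})$ for some semibrick $\mathcal S$ containing $S$.*
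- **(R3)** *$X\in\operatorname{Filt}\{S,B\}$ and $X\neq B$ for some two-element semibrick $\{S,B\}$.*

### Previous work

The only complete proof of Theorem A that I know is the original one. After constructing the labelling, it has three parts.

- The lattice is shown to be completely semidistributive and bialgebraic [DIRRT, Theorem 3.1].
- The arrow-determined complete congruences of all such lattices are classified [DIRRT, Theorem 2.12 and Proposition 2.27]. This rests on the auxiliary results 2.14–2.16 and 2.19–2.23 there.
- A second family of complete congruences is constructed to distinguish different bricks [DIRRT, Propositions 3.14 and 3.15].

For both families of congruences, transitivity and compatibility with joins need separate arguments.

Part 1 was found independently by Barnard, Carroll and Zhu [BCZ], and has elementary expositions by Thomas [T] and Ringel [R2]. Chan and Demonet [ChD] note that the basic results carry over to length categories.

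Describing congruences by restriction to a closed set of irreducible elements is a classical idea; see [GW, Chapter 3]. Reading, Speyer and Thomas [RST] develop it through factorization systems, for finite semidistributive lattices and, under additional conditions, for infinite ones. They also apply their framework to bricks.

The descriptions (R2) and (R3) are proved in [DIRRT, Theorem 4.23] for τ-tilting finite algebras, that is, when the lattice is finite. That proof uses τ-tilting reduction and the theory of finite polygonal lattices.

### What is new

The first contribution is the proof of parts 2 and 3 of Theorem A. We replace the three parts above by a single construction. For a suitable set $E$ of bricks, we show that
$$T\cap E=U\cap E\iff T^\perp\cap E=U^\perp\cap E .$$
The left side is visibly an equivalence relation that respects all meets, and the right side visibly respects all joins. This one family of congruences both distinguishes the bricks and exhausts $\operatorname{Con}^{\rm ca}$. The proof uses neither semidistributivity nor any theorem on algebraic lattices or factorization systems. It is given in full, including the labelling, in Section 2.

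The second contribution is the removal of the finiteness hypothesis from (R2) and (R3), which to my knowledge is new. Sections 3 and 4 are not needed for Theorem A.

## 2. Proof of Theorem A

We assume only the following standard facts on torsion pairs [D]; see also [T, §§2–3].

- Each class ${}^\perp\mathcal C$ is a torsion class.
- For a torsion class $T$, every object $X$ has a largest subobject $tX$ in $T$, and $X/tX\in T^\perp$.
- The map $T\mapsto T^\perp$ is an order-reversing bijection $\operatorname{tors}\mathcal A\to\operatorname{tors}\mathcal A^{\rm op}$, with inverse $F\mapsto{}^\perp F$.

In particular,
$$\bigwedge T_i=\bigcap T_i,\qquad \Big(\bigvee T_i\Big)^\perp=\bigcap T_i^\perp. \tag{1}$$
"Dually" always refers to this bijection. It preserves congruences, takes an arrow $T\to U$ to the arrow $U^\perp\to T^\perp$, and leaves the class $T\cap U^\perp$ unchanged.

### 2.1. Labels

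The three lemmas of this subsection are known; see [DIRRT, Lemma 3.7 and Theorem 3.3] and [BCZ].

**Lemma 1.** *Let $S$ be a brick, let $\mathcal C\subseteq{}^\perp S$, and put $T=\langle\mathcal C,S\rangle$. Every nonzero morphism from an object of $T$ to $S$ is an epimorphism. Moreover, $T\cap{}^\perp S$ is the largest torsion class $W$ with $\mathcal C\subseteq W\subsetneq T$. In particular, $T\to T\cap{}^\perp S$ is an arrow.*

*Proof.* Let $Y$ be a proper subobject of $S$. The torsion class ${}^\perp Y$ contains $\mathcal C$, and it contains $S$ because $S$ is a brick. So it contains $T$, which is the first assertion.

If $\mathcal C\subseteq W\subsetneq T$, then $S\notin W$, so $W\subseteq{}^\perp S$ by the first assertion. Finally, $T\cap{}^\perp S$ itself contains $\mathcal C$ but not $S$. ∎

**Lemma 2.** *Let $T\to U$ be an arrow. Then $T\cap U^\perp$ contains exactly one brick $S$, and $U=T\cap{}^\perp S$. This brick is a quotient of every object of $T\setminus U$ and a subobject of every object of $U^\perp\setminus T^\perp$.*

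*Proof.* Take $S$ of minimal length in $T\setminus U$. Its proper quotients lie in $U$. Since $U$ is closed under extensions, no nonzero subobject of $S$ lies in $U$, so $S\in U^\perp$. The image of a nonzero noninvertible endomorphism would be both a proper quotient and a nonzero subobject. Hence $S$ is a brick.

Now let $S$ be any brick in $T\cap U^\perp$. Since $T$ covers $U$, we have $T=\langle U,S\rangle$ and $U=T\cap{}^\perp S$. So each object of $T\setminus U$ has a nonzero morphism to $S$, which is an epimorphism by Lemma 1. In particular, any two bricks in $T\cap U^\perp$ are quotients of each other, and so are isomorphic. The assertion about subobjects is dual. ∎

**Lemma 3.** *The map $S\mapsto\langle S\rangle$ is a bijection from bricks to completely join-irreducible elements. Its inverse sends $J$ to the label of $J\to J_*$.*

*Proof.* By Lemma 1 with $\mathcal C=\emptyset$, the class $\langle S\rangle$ is completely join-irreducible, and its arrow $\langle S\rangle\to\langle S\rangle\cap{}^\perp S$ has label $S$. Conversely, if $S$ labels $J\to J_*$, then $\langle S\rangle$ is contained in $J$ but not in $J_*$. So it equals $J$. ∎

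Dually, $S\mapsto{}^\perp S$ is a bijection onto the completely meet-irreducible elements, and the arrow attached to ${}^\perp S$ has label $S$. This proves part 1.

### 2.2. Two lemmas on arrows

Say that an object *separates* two torsion classes $V,W$ if it lies in exactly one of $V,W$, or in exactly one of $V^\perp,W^\perp$.

The next proof uses the lattice polynomial from [DIRRT, Proposition 3.15]. The gain here is that $V,W$ need not form an arrow, and $S$ need not be a label between them.

**Lemma 4.** *If a congruence identifies two torsion classes separated by a brick $S$, then it contracts every arrow labelled $S$.*

*Proof.* By symmetry and duality, assume $V\equiv W$ and $S\in V\setminus W$. Let $T\to U$ have label $S$. Then $(V\cap T)\vee U=T$, because the left side lies in $[U,T]$ and contains $S$. Every object of $T\setminus U$ has $S$ as a quotient, so none lies in $W$. Therefore
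$$T=(V\cap T)\vee U\equiv(W\cap T)\vee U=U.\qquad\blacksquare$$

A label separates the ends of its arrow, so arrows with the same label are forcing equivalent. Every brick is a label by Lemma 3. We may therefore speak of a congruence contracting a brick, and forcing becomes a preorder on bricks.

The next lemma is the usual maximality argument for finding covers; compare [CrD, 2.2].

**Lemma 5.** *If $U\subseteq T$ are torsion classes and $X\in T\setminus U$, then there is an arrow $T'\to U'$ in $[U,T]$ with $X\in T'\setminus U'$.*

*Proof.* The union of a nonempty chain of torsion classes is a torsion class. By Zorn's lemma, choose $U'\in[U,T]$ maximal with $X\notin U'$. Then $T'=\langle U',X\rangle$ covers $U'$. ∎

### 2.3. The congruences

For bricks $S$ and $X$, write
$$S\lhd X\quad\text{if $X$ separates the ends of some arrow labelled $S$.}$$
This relation is reflexive and self-dual. Let $\preceq$ be its transitive closure.

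If $S\lhd X$, then $S$ is a quotient or a subobject of $X$ by Lemma 2. Hence $S=X$ or $\ell(S)<\ell(X)$, and so **$\preceq$ is a partial order**. By Lemma 4,
$$S\preceq X\ \Longrightarrow\ S\text{ forces }X. \tag{2}$$

Call a set $E$ of bricks *closed* if $S\lhd X$ and $X\in E$ imply $S\in E$. Let $\Theta_E$ be the equivalence relation on $\operatorname{tors}\mathcal A$ given by $V\cap E=W\cap E$.

**Proposition 6.** *If $E$ is closed, then $\Theta_E$ is a complete arrow-determined congruence. It contracts exactly the bricks outside $E$.*

*Proof.* We claim that for $U\subseteq T$ the following are equivalent:

- (i) $T\cap E=U\cap E$;
- (ii) no arrow in $[U,T]$ has its label in $E$;
- (iii) $T^\perp\cap E=U^\perp\cap E$.

Labels of arrows in $[U,T]$ lie in $T\setminus U$, so (i) implies (ii). If (i) fails, choose $X\in E\cap(T\setminus U)$. Lemma 5 gives an arrow in $[U,T]$ whose label $S$ satisfies $S\lhd X$. Then $S\in E$, so (ii) fails. The equivalence of (ii) and (iii) is dual.

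Now let $V,W$ be arbitrary torsion classes. If $V\cap E=W\cap E$, then (i) holds for both $V\cap W\subseteq V$ and $V\cap W\subseteq W$. By (iii),
$$V^\perp\cap E=(V\cap W)^\perp\cap E=W^\perp\cap E.$$
The converse is dual, so
$$V\cap E=W\cap E\iff V^\perp\cap E=W^\perp\cap E .$$
By (1), the relation on the left respects arbitrary meets, and the relation on the right respects arbitrary joins. Thus $\Theta_E$ is a complete congruence.

Applied to a single arrow, (i)⇔(ii) says that the arrow is contracted exactly when its label is outside $E$. Applied to a general interval, it then says that $\Theta_E$ is arrow-determined. ∎

**Proof of part 2.** Suppose that $S$ forces $X$. The set $E=\{B:B\preceq X\}$ is closed and contains $X$. So $\Theta_E$ does not contract $X$, and therefore does not contract $S$. This means $S\preceq X$. Together with (2), this shows that **forcing on bricks is the partial order $\preceq$**. In particular, forcing equivalent arrows have the same label. The converse was noted after Lemma 4.

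**Proof of part 3.** The bricks contracted by a congruence form an ideal. By (2), the complement of any ideal is closed. So by Proposition 6, every ideal arises from a member of $\operatorname{Con}^{\rm ca}$.

For any congruence, $V\equiv W$ if and only if $V\wedge W\equiv V\vee W$. Hence one arrow-determined congruence is contained in another exactly when the same is true of the sets of bricks they contract. Thus $\operatorname{Con}^{\rm ca}$ is isomorphic to the lattice of ideals of bricks.

The bijections of part 1 respect labels. They therefore carry the partial order of part 2, and this isomorphism, to the completely join-irreducible and the completely meet-irreducible elements. This is complete congruence uniformity, and Theorem A is proved. ∎

## 3. Proof of Theorem B

In this section we also use Ringel's classical theorem [R1, 1.2]: *for a semibrick $\mathcal S$, the full subcategory $\operatorname{Filt}\mathcal S$ is closed under kernels, cokernels and extensions, and its simple objects are the members of $\mathcal S$.*

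A nonzero object of $\operatorname{Filt}S$ has $S$ as both a quotient and a subobject. So for a brick $S$, the only brick in $\operatorname{Filt}S$ is $S$.

The next lemma is essentially known; compare [AP] and [R2, Theorem 2.7].

**Lemma 7.** *Let $\mathcal S$ be a set of labels of arrows starting at $T$. Every $X\in T$ has a subobject $K\in T\cap{}^\perp\mathcal S$ with $X/K\in\operatorname{Filt}\mathcal S$.*

*Proof.* Let $T\to U$ have label $S$, and let $f:Y\to S$ be nonzero with $Y\in T$. By Lemma 1, $f$ is an epimorphism. We claim that its kernel $N$ lies in $T$.

After factoring out $tN$, we may assume $N\in T^\perp$, and we must show $N=0$. Both $N$ and $S$ lie in $U^\perp$, so $Y\in U^\perp\setminus T^\perp$. By Lemma 2 there is a monomorphism $g:S\to Y$. Since $\operatorname{Hom}(S,N)=0$, the endomorphism $fg$ is nonzero, hence invertible. Thus $N$ is a direct summand of $Y$, and $N\in T\cap T^\perp=0$.

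Now choose $K\subseteq X$ minimal subject to $K\in T$ and $X/K\in\operatorname{Filt}\mathcal S$. By the claim, the kernel of a nonzero morphism from $K$ to a member of $\mathcal S$ would contradict minimality. ∎

We know that forcing is the transitive closure of $\lhd$, and (R3) clearly implies (R2). So the following three steps prove Theorem B.

**Step 1: (R1) is the relation $\lhd$.** Suppose that $X\in T\setminus U$ for an arrow $T\to U$ labelled $S$. Lemma 7 gives an exact sequence
$$0\to K\to X\to Q\to0,\qquad K\in{}^\perp S,\quad 0\ne Q\in\operatorname{Filt}S, \tag{3}$$
with $K\in T\cap{}^\perp S=U$. Here $Q\neq0$ because $X\notin U$.

Conversely, given (3), put $T=\langle K,S\rangle$. By Lemma 1, $T\to T\cap{}^\perp S$ is an arrow labelled $S$, and $X$ lies in $T$ but not in ${}^\perp S$. The other halves of the definitions of (R1) and $\lhd$ correspond by duality.

Note also that $K$ in (3) is determined by $X$ and $S$: it is the largest subobject of $X$ in ${}^\perp S$. Consequently,
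$$K\in U\quad\text{for every arrow $T\to U$ labelled $S$ with $X\in T\setminus U$.} \tag{4}$$

**Step 2: (R2) implies that $S$ forces $X$.** We first work in the length category $\mathcal W=\operatorname{Filt}\mathcal S$, in which $S$ is simple. There $\operatorname{Filt}S\to0$ is an arrow labelled $S$, and $V=\operatorname{Filt}(\mathcal S\setminus\{S\})$ is a torsion class.

A congruence contracting $S$ identifies $V$ with $V\vee\operatorname{Filt}S=\mathcal W$. These two classes are separated by $X$. So by Lemma 4, $S$ forces $X$ in $\mathcal W$.

By Section 2 and Step 1 applied to $\mathcal W$, there is a chain of (R1) relations from $S$ to $X$ in $\mathcal W$. The inclusion $\mathcal W\subseteq\mathcal A$ is full and exact, so these are also (R1) relations in $\mathcal A$. Hence $S$ forces $X$ in $\mathcal A$.

**Step 3: if $S\lhd X$, there is a chain of (R3) relations from $S$ to $X$.** We use induction on $\ell(X)-\ell(S)\ge0$. If $S=X$, take the empty chain. Otherwise, since (R3) is self-dual, we may assume that we have a sequence (3). In it $K\ne0$, since $X$ is a brick different from $S$. Put
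$$T=\langle K,S\rangle=\langle K,X\rangle .$$
As in Step 1, $S$ labels an arrow starting at $T$.

*Finding $B$.* The inclusion $K\to X$ is nonzero and is not an epimorphism. Lemma 1 for the brick $X$ therefore gives $K\notin\langle X\rangle$. Apply Lemma 5 to the object $K$ and the interval $[\langle X\rangle,T]$. The top of the resulting arrow contains both $X$ and $K$, so it is $T$. We obtain an arrow
$$T\to U\quad\text{with } X\in U,\ K\notin U.$$
Let $B$ be its label. By Lemma 2, $B$ is a quotient of $K$, so $\operatorname{Hom}(B,S)=0$. Since $S$ is a quotient of $X$, it lies in $U$, so $\operatorname{Hom}(S,B)=0$. Thus $\{S,B\}$ is a two-element semibrick.

*Finding the next brick.* Put $V=U\cap{}^\perp S=T\cap{}^\perp\{S,B\}$. Then $X\in U\setminus V$. By Lemma 5 there is an arrow $T'\to U'$ in $[V,U]$ with $X\in T'\setminus U'$. Its label $S'$ satisfies $S'\lhd X$ and has the following properties.

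- $S'\in\operatorname{Filt}\{S,B\}$. Indeed, by Lemma 7, $S'$ has a subobject in $V$ with quotient in $\operatorname{Filt}\{S,B\}$. This subobject is zero because $S'\in V^\perp$.
- $S'\ne B$, because $S'\in U$ and $B\notin U$.
- $S'\ne S$, because otherwise (4) would give $K\in U'\subseteq U$.

So the pair $(S,S')$ satisfies (R3). The brick $S'$ is not in $\operatorname{Filt}B$, so $S$ occurs in its filtration. As $S'\ne S$, we get $\ell(S')>\ell(S)$. The induction hypothesis applies to $S'\lhd X$ and completes the chain. ∎

**Corollary 8.** *Every non-simple brick $X$ lies in $\operatorname{Filt}\{S,B\}$ for a two-element semibrick $\{S,B\}$ whose members are both shorter than $X$.*

*Proof.* Take $\mathcal S$ in (R2) to be the set of all simple objects. This shows that any composition factor of $X$ forces $X$. So (R3) holds for $X$ and some $S\ne X$. Both $S$ and $B$ occur in the filtration of $X$, since $X$ is a brick different from each. ∎

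## 4. Complements

**Algebraic congruences.** Let $\mathcal A=\operatorname{mod}A$, let $I$ be a two-sided ideal of $A$, and put $\mathcal C=\operatorname{mod}(A/I)$. The class $\mathcal C$ is closed under subobjects and quotients, so its set of bricks $E$ is closed.

If $V\cap\mathcal C\not\subseteq W$, a shortest object of $(V\cap\mathcal C)\setminus W$ is a brick, by the argument that opens the proof of Lemma 2. Hence $\Theta_E$ is the relation $V\cap\mathcal C=W\cap\mathcal C$. By Proposition 6, this is a complete arrow-determined congruence that contracts exactly the bricks not annihilated by $I$. This recovers the contraction criterion of [DIRRT, Theorem 1.6].

**The other lattice properties.** We did not use [DIRRT, Theorem 1.3], which says that the lattice is weakly atomic, bialgebraic and completely semidistributive. For completeness, here is its proof, essentially as given there. Weak atomicity is Lemma 5. For each of the other two properties, duality lets us treat only one half.

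Directed unions of torsion classes are torsion classes, so each $\langle X\rangle$ is compact. Every torsion class is a join of these, so the lattice is algebraic.

Suppose that $T\cap U_i=V$ for all members of a nonempty family $(U_i)$, but $T\cap\bigvee U_i\ne V$. Let $X$ be a shortest object of the difference. By (1), $X$ has a nonzero subobject in some $U_i$. The quotient lies in $V\subseteq U_i$ by minimality. Thus $X\in T\cap U_i=V$, a contradiction.

## References

- **[AP]** S. Asai, C. Pfeifer, *Wide subcategories and lattices of torsion classes*, Algebr. Represent. Theory 25 (2022).
- **[BCZ]** E. Barnard, A. Carroll, S. Zhu, *Minimal inclusions of torsion classes*, Algebr. Comb. 2 (2019), 879–901.
- **[ChD]** A. Chan, L. Demonet, *Classifying torsion classes of gentle algebras*, arXiv:2009.10266.
- **[CrD]** P. Crawley, R. P. Dilworth, *Algebraic Theory of Lattices*, Prentice-Hall, 1973.
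- **[D]** S. E. Dickson, *A torsion theory for abelian categories*, Trans. Amer. Math. Soc. 121 (1966), 223–235.
- **[DIRRT]** L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: Beyond τ-tilting theory*, arXiv:1711.01785.
- **[GW]** B. Ganter, R. Wille, *Formal Concept Analysis: Mathematical Foundations*, Springer, 1999.
- **[R1]** C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976), 269–302.
- **[R2]** C. M. Ringel, *Brick chain filtrations. A report*, arXiv:2411.18427.
- **[RST]** N. Reading, D. E. Speyer, H. Thomas, *The fundamental theorem of finite semidistributive lattices*, arXiv:1907.08050.
- **[T]** H. Thomas, *An introduction to the lattice of torsion classes*, arXiv:2102.08527.
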